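# A short proof that the Broussous–Schneider complex is exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broussous and Schneider attached a chain complex on the building to each representation of $\mathrm{GL}_N(F)$ in the block of a simple type. They proved that it is exact for the discrete series, and Navarro extended their argument to admissible representations. We give a short proof for every representation in the block. It rests on one explicit formula, which identifies the isotypic part of the complex with the chain complex of an apartment.

## 1. Introduction

Let $F$ be a non-archimedean local field, let $G=\mathrm{GL}_N(F)$, and let $(J,\lambda)$ be a simple type in the sense of Bushnell and Kutzko [BK1]. All representations are smooth and complex. Let $\mathcal R_\lambda$ be the category of representations of $G$ generated by their $\lambda$-isotypic vectors.

To each $\mathcal V\in\mathcal R_\lambda$, Broussous and Schneider attach a coefficient system on a simplicial complex $X[L]$ lying in the building of $G$. We recall the definition in §2. Its augmented complex of oriented chains [BS, (IX.1)] is
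$$
C:\qquad 0\to C_{r-1}\to\cdots\to C_0\to \mathcal V\to 0 .
$$

**Theorem.** *For every $\mathcal V\in\mathcal R_\lambda$, the complex $C$ is an exact sequence in $\mathcal R_\lambda$. If $\mathcal V$ has a central character $\chi$, it is a projective resolution of $\mathcal V$ in the category of representations with central character $\chi$.*

**Previous results.** In level zero the complex is that of Schneider and Stuhler [SS1], who proved it exact. Broussous [Br] gave another proof for Iwahori-spherical representations, by comparison with an apartment.

In arbitrary level, Broussous and Schneider proved exactness for unramified twists of irreducible discrete series representations [BS, Theorem XI.2.7] and conjectured it in general. They reduce exactness to the injectivity of certain summation maps (their Conjecture X.4.1). For the discrete series they prove this injectivity by a multiplicity computation.

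The best result I know of is due to Navarro [Na], who proves exactness for admissible $\mathcal V$. He follows the method of [BS] and adds a multiplicity formula for representations of parahoric subgroups.

**What is new.** The main contribution is a simpler proof, which also needs no admissibility hypothesis. Like [Br] and [BS], we compare the $\lambda$-isotypic part of $C$ with the chain complex of an apartment. We construct the comparison map in the opposite direction, by the formula
$$
\psi\bigl(w[\sigma]\otimes m\bigr)=T_w\bigl([\sigma]\otimes T_w^{-1}m\bigr),
$$
where the $T_w$ are the standard Hecke operators. This map is onto because $C$ is generated by isotypic chains on one chamber. It is one-to-one because the $T_w$ are invertible and different simplices give disjoint supports. The twist by $T_w^{-1}$ is adapted from the resolutions of Opdam and Solleveld for affine Hecke algebras [OS, §2.2]; here it is applied directly to chains on the building.

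This argument (§4) replaces §§X–XI of [BS] and Navarro's multiplicity formula in the proof of exactness. It needs no Mackey decompositions, Schur orthogonality computations, gallery arguments, labelling of $X[L]$, or Steinberg representations. The only results of type theory it uses are those of Bushnell and Kutzko listed in §2, all of which [BS] also uses. No result of [BS] or [Na] is assumed.

In §5 we recover the pseudo-coefficients and the character formula of [BS].

## 2. Definitions and quoted results

We write ${}^gH=gHg^{-1}$, and ${}^g\xi$ for the conjugate of a representation $\xi$ of $H$. If $U\subset\mathcal V$ is a subspace and $K\subset G$ a subgroup, $KU$ denotes the span of the $K$-translates of $U$.

Let $H\subset K$ be compact open subgroups and $\xi$ an irreducible representation of $H$, with isotypic component $\mathcal V^\xi$. By Frobenius reciprocity, $K\mathcal V^\xi$ is the sum of the images of all $K$-maps $\mathrm{Ind}_H^K\xi\to\mathcal V$. Hence
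$$
K\mathcal V^\xi\ \text{ depends only on the isomorphism class of }\ \mathrm{Ind}_H^K\xi. \tag{1}
$$

### The type

Write $G=\mathrm{Aut}_F(V)$. The type comes with a field $E=F[\beta]\subset\mathrm{End}_F(V)$ and a principal $\mathfrak o_E$-order $\mathfrak B_0\subset \mathrm{End}_E(V)$ of period $r$. Write $\dim_EV=rf$. Then $\lambda=\kappa\otimes\rho$, where $\kappa$ is a $\beta$-extension and $\rho$ is inflated from a representation $\rho_0^{\otimes r}$ of $\mathrm{GL}_f(k_E)^r$, with $\rho_0$ irreducible and cuspidal.

Fix an unramified extension $L/E$ of degree $f$ in $\mathrm{End}_E(V)$ such that $L^\times$ normalizes $\mathfrak B_0$. Put $G_E=\mathrm{Aut}_E(V)$ and $G_L=\mathrm{Aut}_L(V)\cong \mathrm{GL}_r(L)$.

A simplex $\sigma$ of the building $X_L$ of $G_L$ is an $\mathfrak o_L$-lattice chain in $V$. Its vertices are the $L^\times$-orbits in the chain. The chain of $\mathfrak B_0$ is a chamber $\Delta$ of $X_L$. To each nonempty $\sigma$ are attached:

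* the group $K_\sigma\subset G$ of elements stabilizing every lattice of $\sigma$, and $P_\sigma=K_\sigma\cap G_E$;
* their pro-unipotent radicals $K^1_\sigma$ and $P^1_\sigma$;
* the Bushnell–Kutzko group $J^1_\sigma$, which is normalized by $P_\sigma$ and satisfies $P_\sigma^1\subset J^1_\sigma\subset K^1_\sigma$;
* the Heisenberg representation $\eta_\sigma$ of $J_\sigma^1$, that is, the irreducible representation containing the transfer to $\sigma$ of the simple character of $\lambda$.

We have $J=P_\Delta J^1_\Delta\subset K_\Delta$. The family $(J^1_\sigma,\eta_\sigma)$ is $G_L$-equivariant, because $G_E$ intertwines every simple character and transfer is characterized by agreement on the common domain [BK1, §§3.3, 3.6]. In level zero, $E=F$, $J^1_\sigma=K^1_\sigma$, and all Heisenberg representations and $\beta$-extensions are taken to be trivial.

### The complex

The simplices of $X[L]$ are the translates $g\sigma$, with $g\in G$ and $\sigma$ a simplex of $X_L$. The vertices of $g\sigma$ are the translates of those of $\sigma$. The coefficient system is
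$$
\mathcal V[g\sigma]=g\,K_\sigma\mathcal V^{\eta_\sigma}.
$$
In [BS] it is written with $\mathrm{Ind}_{J^1_\sigma}^{K^1_\sigma}\eta_\sigma$ in place of $\eta_\sigma$, which gives the same space by (1).

These definitions are unambiguous. Indeed, suppose that $\sigma=(\Gamma_i)$ and $g\sigma=(g\Gamma_i)$ both lie in $X_L$. Corresponding successive quotients have the same cardinality, hence the same $k_L$-dimension. So some $h\in G_L$ satisfies $h\Gamma_i=g\Gamma_i$ for all $i$, and $g\in hK_\sigma$.

The transition maps are inclusions: $\mathcal V[\sigma]\subset\mathcal V[\sigma']$ when $\sigma'\subset\sigma$, as Proposition 2 will show again. Put $\mathcal V[\emptyset]=\mathcal V$. Write $\widetilde C(\,\cdot\,)$ for the oriented chain complex of a simplicial complex over $\mathbb C$, with the empty simplex in degree $-1$. Write $[\sigma]$ for $\sigma$ with a chosen orientation. Then
$$
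C=\bigoplus_\sigma\ [\sigma]\otimes\mathcal V[\sigma]\ \subset\ \widetilde C(X[L])\otimes\mathcal V,
$$
with differential $\partial\otimes1$ and the diagonal action of $G$.

### The apartment

Choose an $L$-basis $v_1,\dots,v_r$ of $V$, extended to all $j\in\mathbb Z$ by $v_{j+r}=\varpi_Lv_j$, such that $\Delta$ consists of the lattices $\Lambda_j=\sum_{i\ge j}\mathfrak o_Lv_i$. Let $\mathcal A\subset X_L$ be the corresponding apartment. Its lattices are those spanned by a subset of the $v_j$. It triangulates $\mathbb R^{r-1}$, so $\widetilde C(\mathcal A)$ is exact.

The elements of $G_L$ permuting the $v_j$ form the extended affine Weyl group $W\rtimes\Omega$. The group $\Omega$ stabilizes $\Delta$, and the length function satisfies $\ell(w\omega)=\ell(w)$ for $\omega\in\Omega$. The Coxeter group $W$ acts on $\mathcal A$ with strict fundamental domain $\Delta$. The stabilizer $W_\sigma$ in $W$ of a face $\sigma$ of $\Delta$ is a standard parabolic subgroup, and it fixes each vertex of $\sigma$. In particular $W_\emptyset=W$.

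### Results of Bushnell and Kutzko

Let $x$ be a vertex of $\Delta$. Since $L/E$ is unramified, $x$ defines a maximal order in $\mathrm{End}_E(V)$.

**(A)** [BK1, (5.1.8)]. The space $\mathrm{Hom}_{J^1_x\cap{}^gJ^1_x}({}^g\eta_x,\eta_x)$ has dimension $1$ if $g\in J^1_xG_EJ^1_x$, and is zero otherwise.

**(B)** [BK1, (5.2.2)–(5.2.5); see also (8.1.6) and the proof of (5.5.13)]. The representation $\eta_x$ has an extension $\kappa_x$ to $P_xJ^1_x$ which is intertwined by every element of $G_E$ and satisfies, for $x\in\sigma\subset\Delta$,
$$
\mathrm{Ind}_{J^1_\sigma}^{K^1_\sigma}\eta_\sigma\cong\mathrm{Ind}_{P^1_\sigma J^1_x}^{K^1_\sigma}\kappa_x,
\qquad
\mathrm{Ind}_{J}^{P_\Delta K^1_\Delta}\lambda\cong\mathrm{Ind}_{P_\Delta J^1_x}^{P_\Delta K^1_\Delta}(\kappa_x\otimes\rho).
$$

Let $\mathcal H$ be the convolution algebra of locally constant, compactly supported functions on $G$. Let $\mathcal H(J)$ be the subalgebra of functions supported in $J$, and let $e\in\mathcal H(J)$ be the idempotent that projects onto $\lambda$-isotypic components.

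**(C)** [BK1, (4.2.4), (5.6.6)]. There are invertible elements $T_w$ of the algebra $e\mathcal He$, for $w\in W\rtimes\Omega$, such that $T_w$ is supported in $JwJ$ and
$$
T_{ww'}=T_wT_{w'}\ \text{ if }\ \ell(ww')=\ell(w)+\ell(w'),\qquad e\mathcal He=\sum_w T_w\,\mathcal H(J).
$$
Indeed, the cited results identify $e\mathcal He$, compatibly with supports, with the tensor product of the Iwahori–Hecke algebra of $G_L$ and $\mathrm{End}_{\mathbb C}(\lambda)$. The element $T_w$ is the standard basis element tensored with the identity.

**(D)** [BK1], [BK2]. The category $\mathcal R_\lambda$ is closed under subquotients.

## 3. The coefficients on one chamber

Fix $\mathcal V\in\mathcal R_\lambda$ and put $M=e\mathcal V$. We show that $M$ generates the coefficients on the faces of $\Delta$. In [BS, §IX] this is deduced from [SZ1]. We prove it directly, using a standard level zero argument (compare [Mo]) and the tensor argument of [BK1, (5.3.2)].

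**Lemma 1.** *Let $\sigma$ be a nonempty face of $\Delta$, let $\tau$ be a representation of $P_\sigma/P^1_\sigma$, and let $g\in G_E$. Put $Q=P_\sigma\cap{}^gP_\Delta$. If $\mathrm{Hom}_Q({}^g\rho,\tau)\neq0$, then $\tau|_{P_\Delta}$ contains $\rho$.*

*Proof.* View $\sigma=(\Gamma_i)$ and $g\Delta=(\Gamma'_j)$ as $\mathfrak o_E$-lattice chains. Each chain induces a flag in every successive quotient of the other. On both sides the graded pieces are the $Q$-modules
$$
\mathrm{gr}_{ij}=(\Gamma_i\cap\Gamma'_j)\big/(\Gamma_{i+1}\cap\Gamma'_j+\Gamma_i\cap\Gamma'_{j+1}).
$$
Let $R\subset P_\sigma/P^1_\sigma$ and $R'\subset{}^gP_\Delta/{}^gP^1_\Delta$ be the parabolic subgroups stabilizing these flags.

The group $Q$ maps onto both $R$ and $R'$, and $Q\cap P^1_\sigma$ maps onto the unipotent radical of $R'$. To see this, take an $E$-basis that splits both chains. Give each nonzero multiple $b$ of a basis vector the bidegree $(i,j)$, where $i$ and $j$ are maximal with $b\in\Gamma_i\cap\Gamma'_j$. A matrix unit $b\mapsto b'$ lies in the order of $(\Gamma_i)$ exactly when it does not lower $i$, and in its radical exactly when it raises $i$. The same holds for $(\Gamma'_j)$ and $j$. So the diagonal and elementary matrices that generate the three target groups lift as claimed.

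Since $\tau$ is trivial on $P^1_\sigma$, a nonzero $Q$-map ${}^g\rho\to\tau$ factors through the coinvariants of the unipotent radical of $R'$. As ${}^g\rho$ is cuspidal, $R'$ is the whole group. Hence the nonzero $\mathrm{gr}_{ij}$ are the spaces $\Gamma'_j/\Gamma'_{j+1}$, which have dimension $f$.

Thus all diagonal blocks of $R$ have size $f$, and $\tau|_R$ contains the representation $\rho_0^{\otimes r}$ of the Levi quotient of $R$. All parabolic subgroups of $P_\sigma/P^1_\sigma$ with blocks of size $f$ are conjugate, and $P_\Delta/P^1_\sigma$ is one of them. The conjugation carries $\rho_0^{\otimes r}$ to $\rho$, because all the tensor factors are equal. ∎

**Proposition 2.** *For every nonempty face $\sigma$ of $\Delta$, we have $\mathcal V[\sigma]=K_\sigma M$.*

*Proof.* Choose a vertex $x$ of $\sigma$ and put $Y=\mathrm{Hom}_{J^1_x}(\kappa_x,\mathcal V)$. This is a representation of $P_xJ^1_x/J^1_x=P_x/P^1_x$, and evaluation identifies $\kappa_x\otimes Y$ with $\mathcal V^{\eta_x}$. By (1) and (B),
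$$
\mathcal V[\sigma]=K_\sigma\bigl(\kappa_x\otimes Y^{P^1_\sigma}\bigr),\qquad K_\sigma M=K_\sigma\bigl(\kappa_x\otimes Y^\rho\bigr). \tag{2}
$$
We have $Y^\rho\subset Y^{P^1_\sigma}$, because $P^1_\sigma\subset P^1_\Delta$. It therefore suffices to show that every irreducible $P_\sigma$-subrepresentation $\tau$ of $Y^{P^1_\sigma}$ contains $\rho$.

Choose a $P_\sigma J^1_x$-equivariant projection $p:\mathcal V\to\kappa_x\otimes\tau$. By (2), the space $\kappa_x\otimes Y^\rho$ generates $\mathcal V$. So $p(gU)\ne0$ for some $g\in G$ and some copy $U\subset\mathcal V$ of $\kappa_x\otimes\rho$. Then $g$ intertwines $\eta_x$. Since $p$ is $J^1_x$-equivariant and $U$ is $J^1_x$-stable, (A) allows us to take $g\in G_E$. We obtain a nonzero map
$$
\phi=p\circ g:\ {}^g\kappa_x\otimes{}^g\rho\longrightarrow\kappa_x\otimes\tau,
$$
equivariant for $P_\sigma J^1_x\cap{}^g(P_\Delta J^1_x)$.

By (B) there is a nonzero intertwining operator $S:{}^g\kappa_x\to\kappa_x$. The group $J^1_x\cap{}^gJ^1_x$ acts trivially on ${}^g\rho$ and on $\tau$, so (A) forces $\phi=S\otimes\alpha$ for some linear map $\alpha\neq0$. Both $\phi$ and $S$ are equivariant for $P_\sigma\cap{}^gP_\Delta$, hence so is $\alpha$. Now apply Lemma 1. ∎

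## 4. Proof of the theorem

Put $D=\widetilde C(\Delta)\otimes M$. Every simplex of $X[L]$ is a translate of a face of $\Delta$, and $M$ generates $\mathcal V$. So Proposition 2 gives $D\subset C$ and $C=\mathcal HD$. Since $J$ fixes each vertex of $\Delta$, the space $D$ is $J$-stable and $D=eD$. In particular, every term of $C$ lies in $\mathcal R_\lambda$.

Let $\sigma$ be a face of $\Delta$, possibly empty, and let $u\in W_\sigma\cup\Omega$. Every element of $JuJ$ sends $[\sigma]$ to the same oriented face $u[\sigma]$ of $\Delta$. Integrating against $T_u$ gives
$$
T_u([\sigma]\otimes m)=u[\sigma]\otimes T_um\qquad(m\in M). \tag{3}
$$

**Proposition 3.** *The formula*
$$
\psi\bigl(w[\sigma]\otimes m\bigr)=T_w\bigl([\sigma]\otimes T_w^{-1}m\bigr)\qquad(w\in W,\ \sigma\subset\Delta,\ m\in M)
$$
*defines an isomorphism of complexes $\psi:\widetilde C(\mathcal A)\otimes M\to eC$.*

*Proof.* **It is well defined.** The simplex $w\sigma$ determines $\sigma$ and the coset $wW_\sigma$. Let $d$ be the shortest element of this coset, and write $w=du$ with $u\in W_\sigma$. Then $u[\sigma]=[\sigma]$ and $T_w=T_dT_u$. By (3),
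$$
T_w([\sigma]\otimes T_w^{-1}m)=T_dT_u([\sigma]\otimes T_u^{-1}T_d^{-1}m)=T_d([\sigma]\otimes T_d^{-1}m),
$$
which does not depend on $u$.

**It is a chain map.** We may use the same $w$ for $w\sigma$ and for all its faces. The differential of $C$ is $G$-equivariant, so it commutes with $T_w$.

**It is surjective.** By (3), $T_\omega D\subset D$ for $\omega\in\Omega$. So (C) gives
$$
eC=e\mathcal He\,D=\sum_{w\in W,\ \omega\in\Omega}T_wT_\omega D=\sum_{w\in W}T_wD=\operatorname{im}\psi .
$$

**It is injective.** If $m\ne0$, the chain $\psi(w[\sigma]\otimes m)$ is nonzero, because $T_w$ acts invertibly on $M$ and on $eC$. This chain is supported on $JwJ\sigma=Jw\sigma$. It remains to see that distinct simplices of $\mathcal A$ have distinct $J$-orbits.

A lattice $\Lambda$ of $\mathcal A$ is spanned by the $v_j$ that it contains, and
$$
v_j\in\Lambda\iff\Lambda\cap\Lambda_j\neq\Lambda\cap\Lambda_{j+1}.
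$$
An element $k\in J$ stabilizes every $\Lambda_j$, so the right-hand condition is the same for $\Lambda$ and for $k\Lambda$. If $k\Lambda$ also belongs to $\mathcal A$, it follows that $k\Lambda=\Lambda$. Thus a $J$-orbit contains at most one simplex of $\mathcal A$. ∎

Since $\widetilde C(\mathcal A)$ is exact, so is $eC$. Hence $eH_q(C)=H_q(eC)=0$ for every $q\geq -1$. By (D), $H_q(C)$ is generated by $eH_q(C)$, so it vanishes. **Thus $C$ is exact.**

For projectivity, let $G_\sigma$ be the stabilizer in $G$ of a nonempty simplex $\sigma$, and let $\epsilon_\sigma$ be the sign of its action on the vertices. Let $\mathcal F$ be a set of representatives of the $G$-orbits of nonempty simplices of $X[L]$. Then
$$
C_q\cong\bigoplus_{\sigma\in\mathcal F,\ \dim\sigma=q}\text{c-Ind}_{G_\sigma}^G\bigl(\epsilon_\sigma\otimes\mathcal V[\sigma]\bigr). \tag{4}
$$
Each $G_\sigma$ is open, contains the centre $Z$, and is compact modulo $Z$. Its representations on which $Z$ acts by $\chi$ are therefore semisimple. By Frobenius reciprocity, $C_q$ is projective among the representations of $G$ with central character $\chi$. This proves the theorem. ∎

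**Remark.** Conjecture X.4.1 of [BS] also follows, for every $\mathcal V\in\mathcal R_\lambda$. It concerns the pair $(J_{\max},\lambda_{\max})=(P_\Delta J^1_x,\kappa_x\otimes\rho)$, to which this section applies verbatim by (2) and [BK1, (5.5.13)]. It asserts that a $\lambda_{\max}$-isotypic chain on one invariantly oriented $J_{\max}$-orbit vanishes if the sum of its coefficients vanishes. By Proposition 3, a nonzero isotypic chain on one orbit has the form $\psi(w[\sigma]\otimes m)$ with $m\neq0$. The sum of its coefficients is $T_wT_w^{-1}m=m$.

## 5. Consequences for the discrete series

For completeness we derive the applications given in [BS]. The deductions follow [Ko], [SS2] and [BS], and are not new.

Let $\mathcal V\in\mathcal R_\lambda$ be an irreducible discrete series representation, with central character $\chi$ and Harish-Chandra character $\Theta$. Fix a Haar measure on $G/Z$. Consider locally constant functions on $G$ that are compactly supported modulo $Z$ and transform under $Z$ by $\chi^{-1}$. Such a function is a *pseudo-coefficient* of $\mathcal V$ if its trace is $1$ on $\mathcal V$ and $0$ on every other irreducible tempered representation with central character $\chi$.

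As in [BS], we use three published results.

* **(E)** [SZ1, §5, Proposition 6]. The representation $Y$ of §3 is the generalized Steinberg representation of $P_x/P^1_x$ with cuspidal support $\rho$. Its Jacquet module $Y^{P^1_\sigma}$ is therefore the generalized Steinberg representation $\mathrm{St}_\sigma$ of $P_\sigma/P^1_\sigma$.
* **(F)** [Me], [SZ2, Propositions 2.3 and 9.3]. If $\mathcal V'$ is irreducible and tempered with central character $\chi$, then $\mathrm{Ext}^q_\chi(\mathcal V,\mathcal V')=0$ for $q>0$. Here $\mathrm{Ext}_\chi$ is computed among representations with central character $\chi$.
* **(G)** [Ka], [Ba, Théorème 4.3(ii)]. If $\varphi$ is a pseudo-coefficient of $\mathcal V$ and $\gamma$ is regular elliptic, then $\Theta(\gamma)=\int_{G/Z}\varphi(g^{-1}\gamma^{-1}g)\,dg$.

**Corollary.**

1. *For $x\in\sigma\subset\Delta$, the representation $\mathcal V[\sigma]$ of $K_\sigma$ is irreducible and isomorphic to $\mathrm{Ind}_{P_\sigma J^1_x}^{K_\sigma}(\kappa_x\otimes\mathrm{St}_\sigma)$.*

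2. *Let $t_\sigma$ be the character of the representation $\epsilon_\sigma\otimes\mathcal V[\sigma]$ of $G_\sigma$, extended by zero to $G$. Then*
$$
\varphi(g)=\sum_{\sigma\in\mathcal F}\frac{(-1)^{\dim\sigma}}{\mathrm{vol}(G_\sigma/Z)}\;t_\sigma(g^{-1})
$$
*is a pseudo-coefficient of $\mathcal V$.*

3. *For regular elliptic $\gamma\in G$,*
$$
\Theta(\gamma)=\sum_{\gamma\sigma=\sigma}(-1)^{\dim\sigma^\gamma}\,\mathrm{tr}\bigl(\gamma\mid\mathcal V[\sigma]\bigr).
$$
*The sum is over the nonempty $\gamma$-stable simplices of $X[L]$, and $\sigma^\gamma$ is the fixed-point set of $\gamma$ in $\sigma$.*

*Proof.* 1. The representation $\kappa_x\otimes\mathrm{St}_\sigma$ is irreducible, because $\kappa_x|_{J^1_x}$ is irreducible and $\mathrm{St}_\sigma$ is irreducible and trivial on $J^1_x$. By (A), its intertwining in $K_\sigma$ lies in $K_\sigma\cap J^1_xG_EJ^1_x=P_\sigma J^1_x$. So it induces irreducibly to $K_\sigma$. By (2) and (E), $\mathcal V[\sigma]$ is a nonzero quotient of the induced representation.

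2. Let $\mathcal V'$ be irreducible and tempered with central character $\chi$. Orthogonality of characters and (4) give the first equality below, and the theorem gives the second:
$$
\mathrm{tr}(\varphi\mid\mathcal V')=\sum_{q\ge0}(-1)^q\dim\mathrm{Hom}_G(C_q,\mathcal V')=\sum_{q\ge0}(-1)^q\dim\mathrm{Ext}^q_\chi(\mathcal V,\mathcal V').
$$
By (F), this equals $\dim\mathrm{Hom}_G(\mathcal V,\mathcal V')$.

3. Since $\gamma$ is regular elliptic, the set of $g$ with $g^{-1}\gamma g\in G_\sigma$ is compact modulo $Z$. Therefore
$$
\frac1{\mathrm{vol}(G_\sigma/Z)}\int_{G/Z}t_\sigma(g^{-1}\gamma g)\,dg=\sum_{g\in G/G_\sigma}t_{g\sigma}(\gamma),
$$
and only finitely many $g\sigma$ are $\gamma$-stable. By (G) and part 2, $\Theta(\gamma)=\sum_{\gamma\sigma=\sigma}(-1)^{\dim\sigma}t_\sigma(\gamma)$. If $\gamma$ has $c$ cycles on the vertices of $\sigma$, then $(-1)^{\dim\sigma}\epsilon_\sigma(\gamma)=(-1)^{c-1}$ and $\dim\sigma^\gamma=c-1$. ∎
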